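# Degenerate sampling fluctuations come from compact groups and linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sampling model is *singular* if every statistic of its $n$-point sample has variance $o(1/n)$. We classify the singular models among all dissociated exchangeable structures, of any arity: they are exactly those built from a compact group and a hidden linear order. For a metric measure space, we show that the rank of the limiting Gaussian field is one less than the number of orbits of its symmetry group. The case of rank zero proves a conjecture of de Catelan and Méliot. We also determine all singular graphons, which need not be vertex-transitive, and all singular permutons. Finally, we prove a structure theorem for higher-order degeneracy, with optimal exponents, which answers a question of Coregliano and Razborov.

## 1. Introduction

Sample $n$ independent points from a metric measure space, a graphon or a permuton, and compute a statistic such as the mean distance or the triangle density. Typically its fluctuations are Gaussian and of order $n^{-1/2}$. Following Féray, Méliot and Nikeghbali [FMN], the object is called *singular* if this leading term vanishes for all statistics at once. The problem of identifying the singular objects is raised in [FMN, CM, Me].

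### 1.1. Previous results

**Metric measure spaces.** The limiting variance of a statistic is a sum of covariances. De Catelan and Méliot [CM, Theorem 5.1] proved that these covariances all vanish *individually* if and only if the space is compact homogeneous. They conjectured that vanishing of the sums is enough. The conjecture is restated in [Me, §1.5].

**Graphons.** The limit laws of subgraph counts, including the degenerate cases, were found in [BCJ, CDB]. Méliot [Me] studied singular graphons and recorded the conjecture that they are constant. That conjecture fails for a simple reason: every vertex-transitive graphon, in the sense of Lovász and Szegedy [LS], is singular. The real question is whether there are others.

**Permutons.** The singular permutons are listed as unknown in [Me, §1.5].

**Higher-order degeneracy.** Coregliano and Razborov [CR] introduced the quasirandomness hierarchies $\mathtt{UCouple}[\ell]$ and $\mathtt{UInduce}[\ell]$. They asked whether every object in the second is definable from an object in the first and an independent linear order. They announced, without proof, a description for $\ell=1$ in arity two. Coregliano and Towsner [CT] later found a representation theorem for $\mathtt{UCouple}[\ell]$.

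### 1.2. Setting

A *word* is a nonempty finite sequence of distinct positive integers. A *structure* is a random family $K=(K_\alpha)$ indexed by words, with values in a standard Borel space. After a Borel embedding, we may assume that the values lie in $[0,1]$.

For a word $\alpha$ of length $k$, let $K[\alpha]=(K_{\alpha\circ\beta})_\beta$, where $\beta$ ranges over words in $[k]=\{1,\dots,k\}$. This is the structure induced on $\alpha$, relabelled by $[k]$. It lies in a compact cube $\mathcal S_k$. We identify a finite set with its increasing enumeration and write $K[k]=K[(1,\dots,k)]$.

The structure is *exchangeable* if the law of $K[\alpha]$ depends only on the length of $\alpha$, and *spreadable* if this holds for increasing $\alpha$. A *sampling model* is an exchangeable structure whose restrictions to disjoint sets are independent. We identify models with the same law.

By the Aldous–Hoover theorem [Ka05, Chapter 7], every sampling model has a *representation*
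$$K_\alpha=F_k\big((\xi_{\alpha(B)})_{\emptyset\ne B\subseteq[k]}\big),\qquad k=|\alpha|.$$
Here the $F_k$ are Borel, and the $\xi_A$ are independent variables in standard Borel spaces, with laws depending only on $|A|$. The *vertex variables* $\xi_i=\xi_{\{i\}}$ take values in a space $(\Omega,\mu)$. Examples are the distance matrix $K_{(i,j)}=d(\xi_i,\xi_j)$ of a metric measure space, and the random graphs, hypergraphs and permutations sampled from their limit objects.

An *observable of order $k$* is a bounded Borel function $\varphi$ on $\mathcal S_k$. It is *symmetric* if it is invariant under relabelling. Its statistic $\Phi_n$ is the average of $\varphi(K[\alpha])$ over the words of length $k$ in $[n]$.

The *rank* of $K$ is the rank of the quadratic form
$$\varphi\longmapsto\lim_{n\to\infty} n\operatorname{Var}\Phi_n$$
on observables of all orders. It counts the independent Gaussian modes in the central limit theorem. The model is *singular* if its rank is zero. The statistics in [FMN, CM, Me] allow repeated indices. This changes them by $O(1/n)$ and does not affect these notions.

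### 1.3. Results

Compact groups carry their Haar probability measure, and $[0,1]$ carries Lebesgue measure.

**Theorem A (classification).** *A sampling model is singular if and only if it has a representation with the following property. There are a compact metrizable group $G$ and a measure-preserving map $(u,g):\Omega\to[0,1]\times G$ such that, for every $k$, the conditional law of $K[k]$ given $\xi_1,\dots,\xi_k$ is almost surely a function of*

- *the relative order of $u(\xi_1),\dots,u(\xi_k)$, and*
- *the elements $g(\xi_i)^{-1}g(\xi_j)$, for $i,j\le k$.*

For metric spaces the order is not needed, and we can compute the rank in every case.

**Theorem B (metric measure spaces).** *Let $(X,d)$ be a complete separable metric space with a Borel probability measure $\mu$ of full support. Let $\Gamma$ be its group of measure-preserving isometries. Then, in $\{0,1,2,\dots,\infty\}$,*
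$$\operatorname{rank}(X,d,\mu)=\#(X/\Gamma)-1 .$$
*In particular, $X$ is singular if and only if it is a compact homogeneous space with its invariant measure.*

This proves the conjecture of [CM]. For graphons, by contrast, the order is needed.

**Corollary C (graphons and permutons).**

1. *A graphon is singular if and only if it is equivalent to a graphon on $[0,1]\times G$ of the form*
$$W\big((u,g),(v,h)\big)=\begin{cases}c(g^{-1}h),&u<v,\\ c(h^{-1}g),&v<u,\end{cases}$$
*where $G$ is a compact metrizable group and $c:G\to[0,1]$ is Borel.*
2. *Some singular graphons are not equivalent to any vertex-transitive graphon.*
3. *The singular permutons are exactly the diagonal and the antidiagonal.*

Now let $\ell\ge1$. A structure is *$\ell$-local* if $K[V_1],\dots,K[V_m]$ are independent whenever the sets $V_i$ pairwise share at most $\ell$ points. It is *symmetrically $\ell$-local* if this holds for the isomorphism types of the $K[V_i]$. For sampling models in a finite relational language, these properties are equivalent to $\mathtt{UCouple}[\ell]$ and $\mathtt{UInduce}[\ell]$ respectively [CR].

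We call $K$ an *ordered reduct* of a sampling model $M$ if there are Borel maps $\Theta_k$ with
$$K_\alpha=\Theta_k\big(M[\alpha],\ \text{relative order of }u_{\alpha_1},\dots,u_{\alpha_k}\big),$$
where the $u_i$ are i.i.d. uniform and independent of $M$.

**Theorem D (higher-order degeneracy).** *For a sampling model $K$ and $\ell\ge1$, consider the following statements.*

- **(a)** *$\operatorname{Var}\Phi_n=o(n^{-2\ell})$ for every observable.*
- **(b)** *$K$ is symmetrically $\ell$-local.*
- **(c)** *$K$ is an ordered reduct of an $\ell$-local sampling model $M$.*
- **(d)** *$\operatorname{Var}\Phi_n=O(n^{-\ell-1})$ for every observable.*

*Then* (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c) $\Rightarrow$ (d). *One cannot replace $o$ by $O$ in* (a), *or $O$ by $o$ in* (d). *If $K$ is a structure in a finite relational language, then $M$ can be chosen to be one too.*

The equivalence of (b) and (c) answers the question of [CR] for every $\ell$ and every arity.

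The main new tool is Proposition 3.1, which turns a bound on first-order fluctuations into a constraint at all orders. Theorem B follows from it by a dimension count. For Theorem A, Ramsey's theorem then produces the order, and invariant theory produces the group.

## 2. Preliminaries

Symmetrizing an observable, or regarding it as one of larger order, does not change $\Phi_n$. For symmetric $\varphi$ of order $k$, put
$$\sigma_j^2(\varphi)=\operatorname{Var}\,\mathbb E\big[\varphi(K[k])\mid \xi_A,\ A\subseteq[j]\big].$$
This is the covariance of $\varphi(K[V])$ and $\varphi(K[V'])$ when $|V\cap V'|=j$. Counting pairs gives Hoeffding's formula
$$\operatorname{Var}\Phi_n=\sum_{j=1}^k\frac{\binom kj\binom{n-k}{k-j}}{\binom nk}\,\sigma_j^2(\varphi),\tag{2.1}$$
in which the $j$th coefficient is of exact order $n^{-j}$.

Define the *gradient* of any observable of order $k$ by
$$\nabla\varphi(x)=\sum_{i=1}^k\Big(\mathbb E[\varphi(K[k])\mid\xi_i=x]-\mathbb E\varphi(K[k])\Big).$$
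It is unchanged by symmetrization, so (2.1) gives $n\operatorname{Var}\Phi_n\to\|\nabla\varphi\|^2_{L^2(\mu)}$. The rank is therefore the dimension of the space $\mathcal V\subseteq L^2(\mu)$ of gradients. By $L^2$ approximation, it is the same if only bounded continuous observables are used. For bounded $h$ of mean zero,
$$\mathbb E\Big[\varphi(K[k])\sum_{i=1}^k h(\xi_i)\Big]=\langle\nabla\varphi,h\rangle.\tag{2.2}$$

We use the following theorem [Ka92; Ka05, Chapter 7].

**Kallenberg's theorem.** *Let $(Z_A)$ be an array indexed by the nonempty finite subsets of $\mathbb N$, with values in a standard Borel space. Suppose its law is invariant under increasing injections of $\mathbb N$. Then it has the law of $\big(\Lambda_{|A|}((\eta_B)_{B\subseteq A})\big)_A$, where the $\Lambda_k$ are Borel and the $\eta_B$, including $\eta_\emptyset$, are i.i.d. uniform.*

Here and below, the arguments $(\eta_B)_{B\subseteq A}$ are listed using the increasing enumeration of $A$.

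## 3. From first order to all orders

Fix a representation of $K$. Let $\mathcal A$ be the set of functions
$$f_\psi(x)=\mathbb E[\psi(K[p])\mid\xi_1=x],$$
where $\psi$ is an observable of any order $p$, not necessarily symmetric.

We will repeatedly use *gluing*. Inside an expectation, a factor $f_\psi(\xi_v)$ may be replaced by $\psi(K[v,B])$, where $B$ consists of $p-1$ new vertices. Indeed, integrating out all $\xi_A$ with $A\cap B\neq\emptyset$ recovers the factor. Gluing shows that $\mathcal A$ is an algebra. It contains the constants and all gradients.

The *type* $\tau(x)$ of $x\in\Omega$ is the law of $K$ given $\xi_1=x$. The map $\tau$ is Borel and generates the same $\sigma$-field as $\mathcal A$. Hence $\mathcal A$ is dense in $L^2(\sigma(\tau))$.

**Proposition 3.1.** *If $K$ has finite rank $r$, then for every $k$ the space*
$$\Big\{\mathbb E\big[\varphi(K[k])\mid\tau(\xi_1),\dots,\tau(\xi_k)\big]:\ \varphi\text{ symmetric of order }k\Big\}$$
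*has dimension at most $\binom{k+r}{r}$. In particular, if $K$ is singular, all these conditional expectations are constant.*

The idea is that differentiating a statistic along a reweighting of $\mu$ by an element of $\mathcal A$ gives another statistic. This is related to Razborov's differential method [Ra].

*Proof.* Let $\mathcal A_0$ consist of the elements of $\mathcal A$ of mean zero. For $0\le m\le k$ and $f_1,\dots,f_m\in\mathcal A_0$, define a linear functional on symmetric observables of order $k$ by
$$D(f_1,\dots,f_m)[\varphi]=\sum_{\substack{i_1,\dots,i_m\in[k]\\ \text{distinct}}}\mathbb E\Big[\varphi(K[k])\prod_{a=1}^m f_a(\xi_{i_a})\Big].$$
It is symmetric and multilinear in the $f_a$. For $m=0$ it is $\mathbb E\varphi(K[k])$.

Let $m<k$, and let $h\in\mathcal A_0$ be orthogonal to $\mathcal V$. Write $f_a=f_{\psi_a}$, with $\psi_a$ of order $p_a$, and set
$$f_a'(x)=\mathbb E\Big[\psi_a(K[p_a])\sum_{v=1}^{p_a}h(\xi_v)\ \Big|\ \xi_1=x\Big].$$
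By gluing, $f_a'\in\mathcal A$. By (2.2), its mean is $\langle\nabla\psi_a,h\rangle=0$. We claim that
$$D(f_1,\dots,f_m,h)=-\sum_{a=1}^m D(f_1,\dots,f_{a-1},f_a',f_{a+1},\dots,f_m).\tag{3.1}$$

Fix distinct $i_1,\dots,i_m\in[k]$ and disjoint sets $B_a$ of $p_a-1$ new vertices. Then
$$\chi=\varphi(K[k])\prod_a\psi_a(K[i_a,B_a])$$
is an observable on $V=[k]\cup B_1\cup\dots\cup B_m$. By (2.2), $\mathbb E[\chi\sum_{v\in V}h(\xi_v)]=0$. In this sum, a vertex $v\in[k]\setminus\{i_1,\dots,i_m\}$ contributes
$$\mathbb E\Big[\varphi(K[k])\,h(\xi_v)\prod_a f_a(\xi_{i_a})\Big].$$
The vertices of $\{i_a\}\cup B_a$ together contribute
$$\mathbb E\Big[\varphi(K[k])\,f_a'(\xi_{i_a})\prod_{b\ne a}f_b(\xi_{i_b})\Big].$$
Summing over $i_1,\dots,i_m$ proves (3.1).

Choose a basis $e_1,\dots,e_r$ of $\mathcal V\subseteq\mathcal A_0$. Every element of $\mathcal A_0$ is a combination of the $e_i$ plus an element of $\mathcal A_0\cap\mathcal V^\perp$. By (3.1) and induction on $m$, every $D(f_1,\dots,f_m)$ is a combination of the functionals
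$$D(e_{b_1},\dots,e_{b_j}),\qquad 0\le j\le k,\quad b_1\le\dots\le b_j.$$
There are $\binom{k+r}r$ of these.

Suppose they all vanish on $\varphi$. Split each function into its mean and its centred part, and use the symmetry of $\varphi$. This gives $\mathbb E[\varphi(K[k])\prod_{i\le k}f_i(\xi_i)]=0$ for all $f_i\in\mathcal A$. By density, the conditional expectation of $\varphi(K[k])$ given the types is zero. The dimension bound follows. ∎

## 4. Metric measure spaces: proof of Theorem B

Take $\Omega=X$ and $K_{(i,j)}=d(\xi_i,\xi_j)$. Gradients are $\Gamma$-invariant and have mean zero, so the rank is at most $\#(X/\Gamma)-1$. For the reverse inequality we need two standard facts; compare [Gr, Chapter $3\frac12$] and [CM, §5].

*The group $\Gamma$ is compact and metrizable for pointwise convergence.* All $\varepsilon$-balls centred on a given orbit have the same positive mass, so orbits are totally bounded. By Arzelà–Ascoli, every sequence in $\Gamma$ has a pointwise convergent subsequence. The limit is a measure-preserving isometric embedding. Its image is closed and has full measure, so it is onto.

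*The fibres of $\tau$ are the $\Gamma$-orbits.* Clearly $\tau$ is invariant. If $\tau(x)=\tau(y)$, couple two i.i.d. sequences so that $(x,X_1,X_2,\dots)$ and $(y,Y_1,Y_2,\dots)$ have the same distance matrix. Almost surely both sequences are dense and equidistributed. Then $X_i\mapsto Y_i$ extends to an element of $\Gamma$ sending $x$ to $y$.

Let $m_x$ be the image of Haar measure under $\gamma\mapsto\gamma x$. It is the unique $\Gamma$-invariant probability on $\Gamma x$. The Borel map $x\mapsto m_x$ is constant on the fibres of $\tau$, so it is $\sigma(\tau)$-measurable by Lusin's separation theorem. Since $\Gamma$ preserves $\mu$ and $\tau$, the conditional law of $\xi_i$ given its type is $m_{\xi_i}$.

Suppose the rank is $r<\infty$. For a bounded continuous symmetric function $\varphi$ of the distances between $k$ points, the conditional expectation in Proposition 3.1 is given by
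$$\bar\varphi(x_1,\dots,x_k)=\int\varphi\;d(m_{x_1}\otimes\dots\otimes m_{x_k}).$$
These functions are continuous, and $\mu$ has full support. So they span a space of dimension at most $\binom{k+r}r$ as functions defined everywhere.

Take distinct orbits $O_0,\dots,O_s$, with invariant measures $m_0,\dots,m_s$. We must show that $s\le r$. For $p$ in the open $s$-simplex, put $\mu_p=\sum_i p_im_i$. Let $R_k$ be the space of polynomial functions $p\mapsto\int\varphi\,d\mu_p^{\otimes k}$. Each depends linearly on $\bar\varphi$, so
$$\dim R_k\le\binom{k+r}r.\tag{4.1}$$
Also $1\in R_k$ and $R_kR_l\subseteq R_{k+l}$. Put $R=\bigcup_kR_k$.

*For each $p$, only finitely many $p'$ give the same values to all elements of $R$.* Indeed, for such a $p'$, Gromov's reconstruction theorem [Gr, $3\frac12.5$] gives an isometry of the compact space $Y=\bigcup O_i$ carrying $\mu_p$ to $\mu_{p'}$. Let $H$ be the subgroup of the compact group $\operatorname{Isom}(Y)$ that preserves each $O_i$. The $O_i$ are at positive distances from one another, so $H$ is open and has finite index. The average of $m_i$ over $H$ is $\Gamma$-invariant, because $\Gamma|_Y\subseteq H$. This average therefore equals $m_i$. Hence $H$ fixes $\mu_p$, and $\mu_p$ has only finitely many isometric images.

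Choose a point of the simplex where the span of the differentials of elements of $R$ has maximal dimension $s'$. Choose $s'$ elements with independent differentials there. Near this point, every element of $R$ is constant on their connected level sets, which have dimension $s-s'$. The previous paragraph forces $s'=s$.

These $s$ elements are algebraically independent and lie in some $R_{k_0}$. Their monomials of degree at most $j$ lie in $R_{jk_0}$, so (4.1) gives
$$\binom{j+s}{s}\le\binom{jk_0+r}{r}\qquad\text{for all }j\ge1 .$$
Letting $j\to\infty$ gives $s\le r$.

Finally, if there is just one orbit, then $X=\Gamma/\Gamma_x$ is compact homogeneous and $\mu=m_x$. ∎

## 5. Extracting the order

Call a structure *pairwise $\ell$-local* if $K[V]$ and $K[V']$ are independent whenever $|V\cap V'|\le\ell$.

The next lemma uses Ramsey's theorem to extract a spreadable array. This device is classical. It underlies Fraïssé's theory of chainable relations [Fr]; see also [DTV, Proposition 1.3].

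**Lemma 5.1.** *Let $K$ be a sampling model and $\mathcal F$ a $\sigma$-field. Suppose that:*

1. *$\mathbb E[\varphi(K[V])\mid\mathcal F]$ is constant for all symmetric $\varphi$ and all $V$ with $|V|>\ell$;*
2. *conditionally on $\mathcal F$, the structure $K$ is $\ell$-local (respectively, pairwise $\ell$-local).*

*Then there is a spreadable $\ell$-local (respectively, pairwise $\ell$-local) structure $L$ such that, for every $k$, a uniformly random relabelling of $L[k]$ has the law of $K[k]$. Moreover, one can write*
$$L[V]=\Lambda_{|V|}\big((\eta_B)_{\emptyset\ne B\subseteq V}\big)\tag{5.1}$$
*with i.i.d. uniform $\eta_B$.*

*Proof.* The hypotheses amount to countably many identities for continuous test functions. Fix one value of the conditional law of $K$ for which they all hold, and let $K^*$ have this law.

Colour each $k$-set $V$ by the law of $K^*[V]$. The colours lie in a compact metric space. Ramsey's theorem and a diagonal argument give $n_1<n_2<\cdots$ such that, for every $k$, the law of $K^*[\{n_{i_1},\dots,n_{i_k}\}]$ converges as $i_1\to\infty$, uniformly over $i_1<\dots<i_k$.

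The restrictions of $K^*$ to $\{n_j,n_{j+1},\dots\}$, relabelled increasingly, therefore converge in law to a spreadable structure $L$. Independence and expectations of continuous symmetric observables pass to the limit. This proves the first assertion for $k>\ell$, and smaller $k$ follow by restriction.

Now apply Kallenberg's theorem to $(L[V])_V$. For any observable $\varphi$, the variance of $\mathbb E[\varphi(L[V])\mid\eta_\emptyset]$ is the covariance of two disjoint copies, which is zero. So $\eta_\emptyset$ can be frozen at a typical value. ∎

We can recover $K$ from (5.1). Take i.i.d. uniform $u_i$, independent of $\eta$. For a word $\alpha$ of length $k$, let $\pi$ be the permutation for which $\alpha\circ\pi$ lists $\alpha$ in increasing order of $u$. Set
$$K'_\alpha=\text{the $\pi^{-1}$-entry of }\ \Lambda_k\big((\eta_\beta)_{\beta\text{ a subword of }\alpha\circ\pi}\big).\tag{5.2}$$
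Subwords are nonempty subsequences, and $\eta_\beta$ is the variable of the underlying set of $\beta$. Given the $u_i$, sorting $K'[n]$ produces a copy of $L[n]$. Hence $K'$ has the law of $K$. The same is true if the $\eta_\beta$ are instead i.i.d. over all words, since only one ordering of each set is used.

## 6. Extracting the group: proof of Theorem A

**Sufficiency.** Let $\varphi$ be symmetric. Then $\mathbb E[\varphi(K[k])\mid\xi_1,\dots,\xi_k]$ is a symmetric function of the $\xi_i$. It therefore equals $c(g_{\pi(1)},\dots,g_{\pi(k)})$, where $g_i=g(\xi_i)$, the permutation $\pi$ sorts the $u(\xi_i)$, and $c$ is invariant under simultaneous left translation.

Condition on $\xi_1$ and on all the $u(\xi_i)$. Then $g_2,\dots,g_k$ are independent and Haar distributed. By invariance, the integral of $c$ over all variables but one is $\int_{G^k}c$. Thus $\nabla\varphi=0$.

**Necessity.** Let $K$ be singular.

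*Step 1: pass to an ordered structure.* Let $\mathcal F=\sigma(\tau(\xi_i):i\ge1)$. Proposition 3.1 gives hypothesis 1 of Lemma 5.1.

Given $\mathcal F$, the $\xi_A$ are still independent, so restrictions to disjoint sets are independent. If $V\cap V'=\{v\}$, then $K[V]$ and $K[V']$ are independent given $\mathcal F$ and $\xi_v$. For any observable $\varphi$ and any $f_i\in\mathcal A$, gluing shows that
$$x\longmapsto\mathbb E\Big[\varphi(K[V])\prod_{i\in V\setminus\{v\}}f_i(\xi_i)\ \Big|\ \xi_v=x\Big]$$
belongs to $\mathcal A$, so it is a function of $\tau(x)$. By density of $\mathcal A$, the variable $\mathbb E[\varphi(K[V])\mid\mathcal F,\xi_v]$ is $\mathcal F$-measurable. Therefore $K$ is pairwise $1$-local given $\mathcal F$.

Lemma 5.1 now gives a pairwise $1$-local $L$ of the form (5.1). For every observable $\chi$ of order $N$ and every $j\le N$,
$$\mathbb E[\chi(L[N])\mid\eta_j]\ \text{ is constant}.\tag{6.1}$$
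Indeed, its variance is the covariance of $\chi$ on two $N$-sets that meet only in their $j$th elements. Note that $\chi$ need not be symmetric.

*Step 2: spectral coordinates.* This step and the next two extend to ordered kernels of any arity the principle of [LS] that rooted densities determine orbits.

Choose countably many observables $\varphi_s$, bounded by $1$, whose span is dense in each $C(\mathcal S_k)$. For $\varphi_s$ of order $k$ and $j\le k$, define
$$w_s(x_1,\dots,x_k)=\mathbb E[\varphi_s(L[k])\mid\eta_1=x_1,\dots,\eta_k=x_k],$$
$$h_{s,j}(x,z)=\mathbb E\big[\varphi_s(L[k])\mid\eta_j=x,\ (\eta_B)_{B\subseteq[k]\setminus\{j\}}=z\big],$$
$$Q_{s,j}(x,y)=\int h_{s,j}(x,z)\,h_{s,j}(y,z)\,dz .$$
Let $a\ne b$, and let $C$ consist of $j-1$ integers below both $a$ and $b$ and $k-j$ integers above both. Then
$$Q_{s,j}(\eta_a,\eta_b)=\mathbb E\big[\varphi_s(L[C\cup\{a\}])\,\varphi_s(L[C\cup\{b\}])\mid\eta_a,\eta_b\big].\tag{6.2}$$

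Let $Q$ be a convex combination of all the $Q_{s,j}$, with positive weights. It defines a compact positive operator on $L^2[0,1]$. If $Qe=0$, then $\int e(x)h_{s,j}(x,z)\,dx=0$ almost everywhere, for all $s$ and $j$. So $e$ annihilates every $w_s$ in each variable, and
$$w_s\in\big((\ker Q)^\perp\big)^{\otimes k}.\tag{6.3}$$

For each eigenvalue $\lambda>0$, list an orthonormal basis of its eigenspace as a map $\Psi_\lambda:[0,1]\to\mathbb R^{d_\lambda}$. We take the bounded version defined everywhere by $\Psi_\lambda=\lambda^{-1}Q\Psi_\lambda$. The spectral projection has kernel $P_\lambda(x,y)=\Psi_\lambda(x)\cdot\Psi_\lambda(y)$. Write $\Psi=(\Psi_\lambda)_\lambda$.

*Step 3: networks have constant value.* A *network* consists of:

- a finite vertex set with a root;
- pairwise disjoint tuples of distinct non-root vertices, each labelled by a kernel $w_s$ of matching arity;
- finitely many edges, with loops and multiple edges allowed, each labelled by a kernel $P_\lambda$.

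Its *value* at $x$ is the product of these kernels, integrated over all vertex variables except that of the root, which is set to $x$. We claim that the value is constant almost everywhere.

The function $\lambda^{-2}\mathbf 1_{\{\lambda\}}$ is continuous on $\operatorname{spec}(Q)\cup\{0\}$ and vanishes at $0$. So it is a uniform limit there of polynomials $q$ without constant term. For all $x,y$,
$$P_\lambda(x,y)-\big(Q\,q(Q)\,Q\big)(x,y)=\big\langle Q(x,\cdot),\,(\lambda^{-2}P_\lambda-q(Q))\,Q(y,\cdot)\big\rangle .$$
Thus $P_\lambda$ is a uniform limit of combinations of the iterated kernels $Q^m$ with $m\ge3$.

By linearity and approximation, we may replace each edge by a path of length at least three. Its interior vertices are new, and its edges are labelled by kernels $Q_{s,j}$. Now any two of the edges and tuples share at most one vertex.

Place the vertices in $\mathbb N$ so that every tuple is increasing, leaving room below them. Give each edge its own set $C$ as in (6.2), made of new integers below and above all network vertices. Let $\chi$ be the product of the observables $\varphi_s$ on the tuples and of the observables in (6.2) on the edges.

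The supports of these factors pairwise share at most one vertex, and any shared vertex is a network vertex. So the factors are independent given the variables $\eta_v$ of the network vertices. The value of the network is therefore $\mathbb E[\chi\mid\eta_{\mathrm{root}}=x]$, which is constant by (6.1).

There are countably many networks. Hence all their values are constant on a single set $\Omega_0\subseteq[0,1]$ of full measure.

*Step 4: the group.* The compact metrizable group $\mathbf O=\prod_\lambda O(d_\lambda)$ acts on the tensors
$$\int\Psi_{\lambda_1}(y)\otimes\dots\otimes\Psi_{\lambda_m}(y)\,dy,\qquad \int w_s(y_1,\dots,y_k)\,\Psi_{\lambda_1}(y_1)\otimes\dots\otimes\Psi_{\lambda_k}(y_k)\,dy.\tag{6.4}$$
Let $G$ be the closed subgroup that fixes all of them.

Take finitely many of these tensors and finitely many of the vectors $\Psi_\lambda(x)$. By the first fundamental theorem for orthogonal groups [We], every $\mathbf O$-invariant polynomial in these data is a combination of complete contractions. Such a contraction takes a tensor product of copies of the data and pairs off indices that belong to the same $\lambda$.

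Each complete contraction is the value of a network. A tensor of the first kind gives a vertex, and one of the second kind gives a tuple. The vectors $\Psi_\lambda(x)$ sit at the root, and each pair of indices gives an edge.

The invariants thus agree at any two points $x,y\in\Omega_0$. Invariant polynomials separate the orbits of a compact linear group. So some element of $\mathbf O$ fixes the chosen tensors and sends the chosen $\Psi_\lambda(x)$ to $\Psi_\lambda(y)$. By compactness, some element of $G$ sends $\Psi(x)$ to $\Psi(y)$. Hence $\Psi(\Omega_0)$ lies in a single orbit $Gz$.

The law of $\Psi$ is determined by its moments, which $G$ fixes. It is therefore the invariant measure on $Gz$, that is, the image of Haar measure under $g\mapsto gz$.

By (6.3), $w_s$ is the $L^2$ limit of its eigenfunction expansion, truncated to finitely many eigenvalues. The coefficients are tensors in (6.4), so each truncation is a $G$-invariant function of $(\Psi(x_1),\dots,\Psi(x_k))$. Passing to an almost everywhere convergent subsequence gives
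$$w_s(x_1,\dots,x_k)=\bar w_s(\Psi(x_1),\dots,\Psi(x_k))\quad\text{a.e.},$$
where $\bar w_s$ is Borel and invariant under the diagonal action of $G$.

Independently for each $i$, couple $\eta_i$ with a Haar variable $g_i$ so that $\Psi(\eta_i)=g_iz$. Then
$$w_s(\eta_1,\dots,\eta_k)=\bar w_s(z,\ g_1^{-1}g_2z,\ \dots,\ g_1^{-1}g_kz).$$
These numbers determine the conditional law of $L[k]$. So (5.2), with vertex variables $(u_i,\eta_i,g_i)$, is the required representation. ∎

### Proof of Corollary C

(1) In any representation of a random graph, the edges are independent given the vertex variables. The conditional edge probability is therefore a graphon generating the same random graph, that is, an equivalent graphon. Theorem A with $k=2$ gives the stated form. Conversely, that form satisfies the condition of Theorem A.

(2) Take $G=\mathbb Z/3\mathbb Z$, with $c(0)=\tfrac12$, $c(1)=1$ and $c(2)=0$. For $x=(u,a)$ and independent random points $Y,Z$, put
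$$q(x)=\mathbb P\big(W(x,Y)=W(x,Z)=1,\ W(Y,Z)=\tfrac12\big).$$
The event occurs exactly when $Y,Z$ both lie in $(u,1]\times\{a+1\}$ or both lie in $[0,u)\times\{a-1\}$. Hence $q(x)=\big(u^2+(1-u)^2\big)/9$.

For a vertex-transitive graphon, $q$ is almost everywhere constant. This property is preserved by equivalence, because equivalent graphons are pullbacks of a common graphon [BCL].

(3) Here $\xi_i=(X_i,Y_i)$ has uniform marginals, and $K$ records the two coordinate orders. The type of $\xi_1$ determines $X_1=\mathbb P(X_2<X_1\mid\xi_1)$, and likewise $Y_1$.

If the permuton is singular, Proposition 3.1 therefore makes the pattern of two points deterministic. The two orders then agree almost surely or are opposite almost surely. This gives $Y_1=X_1$ or $Y_1=1-X_1$. The converse is clear. ∎

## 7. Higher-order degeneracy: proof of Theorem D

Write $\xi_{\le\ell}=(\xi_A)_{|A|\le\ell}$, and consider the auxiliary property

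- **(b′)** $\mathbb E[\varphi(K[k])\mid\xi_{\le\ell}]$ is constant for every symmetric $\varphi$ of order $k>\ell$.

We prove (b) $\Rightarrow$ (b′) $\Rightarrow$ (c) $\Rightarrow$ (b) $\Rightarrow$ (d), and then (a) $\Rightarrow$ (b′).

### 7.1. A Cauchy–Schwarz lemma

The following doubling argument is standard in hypergraph quasirandomness [Go, CHPS].

**Lemma 7.1.** *Let $(\zeta_B)$ be independent variables indexed by the finite subsets of $\mathbb N$, with laws depending only on $|B|$. Let $0\le\ell<k$, and let $Z_V=z((\zeta_B)_{B\subseteq V})$ for $k$-sets $V$, with $z$ bounded. Suppose that $\mathbb E\prod_iZ_{V_i}=0$ for every nonempty finite family of $k$-sets that pairwise share at most $\ell$ points. Then $\mathbb E[Z_{[k]}\mid\zeta_{\le\ell}]=0$.*

*Proof.* Let $A_1,\dots,A_t$ be the $\ell$-subsets of $[k]$. Let $b_i$ be a function of $(\zeta_B)_{B\subseteq A_i}$ with $|b_i|\le1$. It suffices to show that $I_0=\mathbb E[Z_{[k]}\prod_ib_i]$ vanishes.

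Let $H_0$ be a single edge whose vertices have colours $1,\dots,k$. Form $H_j$ from two copies of $H_{j-1}$ by identifying the two copies of each vertex with colour in $A_j$. Embed $H_j$ in $\mathbb N$ with the colour classes in increasing order. Put
$$I_j=\mathbb E\prod_{V\in H_j}\Big(Z_V\prod_{i>j}b_i^V\Big),$$
where $b_i^V$ is the copy of $b_i$ on $V$.

In $I_{j-1}$, condition on the $\zeta_B$ for which all vertices of $B$ have colours in $A_j$. These determine every $b_j^V$, so Cauchy–Schwarz gives $I_{j-1}^2\le I_j$. By induction, distinct edges of $H_j$ share at most $\ell$ vertices. Hence $I_t=0$, and so $I_0=0$. ∎

Taking $Z_V=\varphi(K[V])-\mathbb E\varphi(K[V])$ proves (b) $\Rightarrow$ (b′).

### 7.2. The structure theorem

**(b′) $\Rightarrow$ (c).** Given $\xi_{\le\ell}$, the structure $K$ is $\ell$-local, because sets that share at most $\ell$ points use disjoint collections of the remaining variables. Lemma 5.1 gives an $\ell$-local $L=\Lambda(\eta)$. By Lemma 7.1, $L$ is independent of $\eta_{\le\ell}$.

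We will define $M$ by the formula (5.1), with independent variables indexed by words instead of sets. The difficulty is that $M$ involves words that are not increasing in any common order, and the law of $L$ says nothing directly about their joint law. We handle this by coupling two representations of $L$.

Index $\eta$ and $L$ by the nonempty finite subsets of $\mathbb Q$. Let $\eta'$ be a conditionally independent copy of $\eta$ given $L$. Then:

- each of $\eta$ and $\eta'$ is an i.i.d. array;
- $\Lambda(\eta)=\Lambda(\eta')$ almost surely;
- $\eta'$ is independent of $\eta_{\le\ell}$, because $L$ is.

Put $Y_A=(\eta_A,\eta'_A)$ for $|A|\le\ell$, and $Y_A=\eta'_A$ otherwise. The $Y_A$ are independent. When $Y_A$ has two components, these are independent of each other.

Increasing bijections of $\mathbb Q$ preserve the law of $\eta$ and the $\sigma$-field of $L$. They therefore preserve the law of $(\eta,\eta')$. They act transitively on $k$-sets, so the restriction of $(\eta,\eta')$ to $\mathbb N$ is invariant under increasing injections. By Kallenberg's theorem, we may write
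$$(\eta_A,\eta'_A)=T_{|A|}\big((\zeta_B)_{B\subseteq A}\big).$$
Apply Lemma 7.1, with parameters $|A|$ and $|A|-1$, to centred functions of $\eta_A$, and then to centred functions of $Y_A$. It shows that
$$\text{each of $\eta_A$ and $Y_A$ is independent of }(\zeta_B)_{B\subsetneq A}.\tag{7.1}$$

Now take i.i.d. uniform $\zeta_\beta$ indexed by all words and by the empty sequence. For a word $\alpha$, define
$$(\eta_\alpha,\eta'_\alpha)=T_{|\alpha|}\big((\zeta_\beta)_{\beta\text{ a subsequence of }\alpha}\big),$$
and define $Y_\alpha$ accordingly. By (7.1), each of $\eta_\alpha$ and $Y_\alpha$ is independent of $(\zeta_\beta)_{\beta\ne\alpha}$.

List any finite set of words by nondecreasing length. The variables that precede $\alpha$ do not involve $\zeta_\alpha$. It follows that the $\eta_\alpha$ are i.i.d. uniform, and that the $Y_\alpha$ are independent. In particular, the whole word-indexed array $\eta'$ is independent of $(\eta_\alpha)_{|\alpha|\le\ell}$.

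Define
$$M_\alpha=\Lambda_{|\alpha|}\big((\eta_\beta)_{\beta\text{ a subword of }\alpha}\big).$$
Since the $\eta_\beta$ are i.i.d., $M$ is a sampling model. The subsequences of a single word correspond to the subsets of a single set. So $M_\alpha$ almost surely equals the same expression with $\eta'$ in place of $\eta$.

Thus $M$ is independent of $(\eta_\alpha)_{|\alpha|\le\ell}$. It is $\ell$-local conditionally on these variables, so it is $\ell$-local. Formula (5.2) exhibits $K$ as an ordered reduct of $M$.

If $K$ has a finite relational language, we only need words up to its maximal arity, and each $\Lambda_k$ can be taken to have finitely many values. Then $M$ has a finite language, and (5.2) is a quantifier-free definition of $K$ from $M$ and the order.

**(c) $\Rightarrow$ (b) $\Rightarrow$ (d).** Given the order, each $K[V_i]$ is a function of $M[V_i]$, so the $K[V_i]$ are independent. By exchangeability of $M$, the law of the isomorphism type of $K[V_i]$ does not depend on the order. This proves (b). In turn, (b) gives $\sigma_j^2=0$ for $j\le\ell$ in (2.1), which is (d).

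### 7.3. Small variance implies (b′)

We use induction on $\ell$; property (b′) is trivial for $\ell=0$. Assume (a), so that (b′) holds for $\ell-1$. Suppose that $\varphi=\varphi(K[k])$ is symmetric, centred and of order $k>\ell$, and that $\mathbb E[\varphi\mid\xi_{\le\ell}]\ne0$. We derive a contradiction by conditioning on a large deviation of $\Phi_n$.

*Step 1: a deviation of cost $O(n^\ell)$.* There are Borel sets $S_B$ of positive measure, for $B\subseteq[k]$ with $1\le|B|\le\ell$, such that
$$\theta=\mathbb E[\varphi\mid\xi_B\in S_B\text{ for all }B]\ne0 .$$
Colour the vertices independently according to a probability vector $p$ on $[k]$. Whenever $|A|\le\ell$ and the vertices of $A$ have distinct colours forming the set $B$, condition $\xi_A$ to lie in $S_B$.

Under the resulting law $\mathbb P'$, the structure $K$ is again a sampling model. The mean $\mathbb E'\varphi$ is a homogeneous polynomial in $p$ whose coefficient of $p_1\cdots p_k$ is $k!\,\theta\ne0$. Choose $p$ and the sign of $\varphi$ so that $\mathbb E'\varphi=2\varepsilon>0$.

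Let $E_n=\{\Phi_n\ge\varepsilon\}$. By (2.1), $\mathbb P'(E_n)\to1$. The $\mathbb P'$-law of $(\xi_A)_{A\subseteq[n]}$ has density at most $e^{O(n^\ell)}$ with respect to its $\mathbb P$-law. Hence
$$\log\big(1/\mathbb P(E_n)\big)=O(n^\ell).\tag{7.2}$$

The law $\mathbb P_n=\mathbb P(\,\cdot\mid E_n)$ is invariant under permutations of $[n]$. The indicator of $E_n$ is itself a symmetric observable, of order $n$. Applying our hypotheses to it gives two facts.

- **(i)** By (a) and (2.1), the variables inside any set of $2\ell$ vertices have their original joint law under $\mathbb P_n$.
- **(ii)** By induction, $\xi_{\le\ell-1}$ has its original law under $\mathbb P_n$.

Let $\rho_n$ be the density of the $\mathbb P_n$-law of $(\xi_A)_{A\subseteq[k]}$ with respect to its original law. Then $\mathbb E[\rho_n\varphi]=\mathbb E_n\Phi_n\ge\varepsilon$.

*Step 2: entropy.* For $j\in\{\ell-1,\ell\}$, put
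$$\mathcal F_j=\sigma(\xi_A:A\subseteq[k],\ |A|\le j),\qquad \mathcal H_j=\mathbb E\Big[\rho_n\log\frac{\rho_n}{\mathbb E[\rho_n\mid\mathcal F_j]}\Big].$$
Greedily choose at least $cn^{j+1}$ subsets $V\subseteq[n]$ of size $k$ that pairwise share at most $j$ points, where $c>0$ is a constant. The blocks $(\xi_A:A\subseteq V,\ |A|>j)$ are disjoint.

Apply the chain rule to the relative entropy of $\mathbb P_n$ with respect to $\mathbb P$, revealing $\xi_{\le j}$ first and then the blocks one at a time. By convexity and permutation invariance, each block contributes at least $\mathcal H_j$. So
$$cn^{j+1}\mathcal H_j\le\log\big(1/\mathbb P(E_n)\big).$$

For $j=\ell-1$, (7.2) and (ii) give $\mathbb E[\rho_n\log\rho_n]=O(1)$. The $\rho_n$ are thus uniformly integrable, and a subsequence converges weakly in $L^1$ to some $\rho$.

For $j=\ell$, we get $\mathcal H_\ell\to0$. Pinsker's inequality gives $\|\rho_n-\mathbb E[\rho_n\mid\mathcal F_\ell]\|_1\to0$. Therefore $\rho$ is $\mathcal F_\ell$-measurable, and $\mathbb E[\rho\varphi]\ge\varepsilon$.

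*Step 3: $\rho=1$.* It suffices to show that $\mathbb E_n\prod_Ab_A\to\mathbb E\prod_Ab_A$, where $A$ ranges over the $\ell$-subsets of $[k]$ and $b_A$ is a bounded function of $(\xi_B)_{B\subseteq A}$.

Write $b_A=b_A^0+v_A$, where $b_A^0$ is obtained by integrating out $\xi_A$. By (ii),
$$\mathbb E_n\prod_Ab_A^0=\mathbb E\prod_Ab_A^0=\mathbb E\prod_Ab_A .$$
Every other term in the expansion of the product contains some $v=v_A$. After relabelling, assume $A=[\ell]$.

Take disjoint intervals $J_1,\dots,J_k\subseteq[n]$ of length $\lfloor n/k\rfloor$, and average the term over its placements in $J_1\times\dots\times J_k$. This does not change its $\mathbb P_n$-mean. Every factor other than $v$ omits one of the first $\ell$ indices. Fix the other indices and apply Cauchy–Schwarz $\ell$ times. The average is then bounded in absolute value by a constant times the box norm of $v$ [Go], defined by
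$$\|v\|_\square^{2^\ell}=\operatorname*{avg}_{i_a^0,\,i_a^1\in J_a\ (a\le\ell)}\ \prod_{\omega\in\{0,1\}^\ell}v(i_1^{\omega_1},\dots,i_\ell^{\omega_\ell}).$$

Each product here involves at most $2\ell$ vertices. By (i), its $\mathbb P_n$-mean equals its $\mathbb P$-mean, which is zero when $i_a^0\ne i_a^1$ for all $a$. Hence $\mathbb E_n\|v\|_\square^{2^\ell}=O(1/n)$, and the mean of the term tends to zero.

Thus $\rho=1$, which gives the contradiction $0=\mathbb E\varphi\ge\varepsilon$.

### 7.4. The exponents are optimal

The uniformly random $(\ell+1)$-uniform hypergraph is $\ell$-local, and its edge density has variance of exact order $n^{-\ell-1}$. So (d) cannot be improved.

For (a), give the vertices a random linear order, and give each $\ell$-set $A$ an independent uniform bit $\epsilon_A\in\mathbb F_2$. Declare a $2\ell$-set, listed in order as $i_1^0,i_1^1,\dots,i_\ell^0,i_\ell^1$, to be an edge when
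$$\sum_{\omega\in\{0,1\}^\ell}\epsilon_{\{i_1^{\omega_1},\dots,i_\ell^{\omega_\ell}\}}=1 .$$
The edge indicator is a nonconstant function of $\xi_{\le\ell}$, so (b′) and (b) fail.

Fix the order, and take a nonzero linear form in the span of these parity forms. Regard its coefficients as an array on increasing $\ell$-tuples, extended by zero. The sum along every coordinate line vanishes modulo $2$.

Let $a_1<\dots<a_\ell$ be the lexicographically first tuple in the support. For each $j$, the support contains another tuple that differs from it only in coordinate $j$, where it has a value $a_j'>a_j$. Since that tuple is increasing,
$$a_1<a_1'<a_2<a_2'<\dots<a_\ell<a_\ell'.$$
The form therefore involves at least $2\ell$ vertices.

It follows that, given the order, the hypergraph is independent of the bits inside any set of $2\ell-1$ vertices. The law of its isomorphism type does not depend on the order. Hence $\sigma_j^2(\varphi)=0$ for all $j<2\ell$, and every statistic has variance $O(n^{-2\ell})$. This completes the proof of Theorem D. ∎
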